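\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\psl}{planar straight-line drawing}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Many Collinear Vertices by Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
How many vertices of an $n$-vertex planar graph can lie on one line in a \psl?
Da Lozzo, Dujmovi\'c, Frati, Mchedlidze, and Roselli proved the lower bounds
$\lceil\frac{n-3}{8}\rceil$ for treewidth at most three, with the points on the
line prescribed, and $\lceil\frac n4\rceil$ for triconnected cubic graphs. We
give short proofs of both. Rather than routing a curve through the graph, we
only decide which vertices go above, below, and on the line. For treewidth
three, a single induction yields the stronger bound $\lceil\frac{n-1}{3}\rceil$,
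which is tight up to an additive constant. For cubic graphs, the labels come
from an extremal $2$-coloring; this argument also gives a linear bound for all
planar graphs of maximum degree three.
\end{abstract}

\section{Introduction}

A set $S$ of vertices of a planar graph $G$ is \emph{collinear} if some \psl\ of
$G$ puts all of $S$ on a line. It is a \emph{free collinear set} if it can be
ordered so that, for any $|S|$ points on a line, some \psl\ of $G$ maps $S$ to
these points in that order. Ravsky and Verbitsky~\cite{rv} began the study of
the size of such sets. Every $n$-vertex planar graph has a free collinear set of
size $\Omega(\sqrt n)$~\cite{bose,utility}, while some have no collinear set
larger than $O(n^{0.986})$~\cite{rv}. The survey~\cite{survey} describes the
history of the problem.

Da Lozzo, Dujmovi\'c, Frati, Mchedlidze, and Roselli~\cite{source} obtained
linear bounds for two classes: a free collinear set of size
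$\lceil\frac{n-3}{8}\rceil$ in planar graphs of treewidth at most three, and a
collinear set of size $\lceil\frac n4\rceil$ in triconnected cubic planar
graphs. They also found $\Omega(k^2)$ collinear vertices in planar graphs of
treewidth $k$. Each of their proofs constructs a curve that meets the graph the
way a line would. We give simpler proofs of all three results, the first in a
stronger form:
\begin{enumerate}
\item plane graphs of treewidth at most three have free collinear sets of size
$\lceil\frac{n-1}{3}\rceil$;
\item triconnected cubic plane graphs have collinear sets of size
$\lceil\frac n4\rceil$; and
\item planar graphs of treewidth $k$ have collinear sets of size $\Omega(k^2)$.
\end{enumerate}
In each case we label the vertices $+$, $-$, or $0$, for above, below, or on the
line, and we check a condition that guarantees a drawing with these labels.

For the first result, the proof in~\cite{source} routes three curves along
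maximal chains of nested triangles, verifies how they meet each kind of edge,
and combines six relations between counting parameters. Our induction removes
one vertex at a time, and its only tools are five inequalities, each read off
from the label of that vertex. Three ingredients are taken from~\cite{source}:
averaging over three solutions, the way a vertex is positioned in
Lemma~\ref{le:stack}, and six parameters that were proposed there for dynamic
programming. With that program, Da Lozzo et al.\ found
$\lceil\frac{m+2}{3}\rceil$ collinear internal vertices in all plane $3$-trees
with $m\le 50$ internal vertices, and they asked for a proof for every $m\geq 1$.
Our induction provides one.

For the second result, the proof in~\cite{source} carries six invariants and a
charging scheme through a five-case induction, based on a decomposition by Chen
and Yu~\cite{cy}. We use no decomposition. We split the vertices into two parts
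that are almost forests, with as few edges between the parts as possible, and we
count the edges outside a spanning tree. Triconnectivity serves only to gain an
additive constant. Hence we also obtain the linear bound for subcubic graphs
that was suggested in~\cite{source}. The greedy partition into forests from
which we start is classical~\cite{ckw}. The step of moving an independent set of
vertices onto a cut is close to one used for triangulations by Dujmovi\'c and
Morin~\cite{dual}.

\section{Preliminaries}

Graphs are simple. A \emph{plane graph} is a planar graph with a fixed
embedding, including the outer face, and its drawings must respect this
embedding. Vertices on the outer face are \emph{external}; the others are
\emph{internal}. A cycle \emph{encloses} the vertices that lie strictly inside
it. A graph is \emph{subcubic} if its maximum degree is at most three.

A \emph{plane $3$-tree} is built from a triangle by repeatedly inserting a
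vertex into an internal face and joining it to the three vertices of that face,
which are its \emph{parents}. It is \emph{empty} if it has no internal vertex.
Otherwise, the first inserted vertex is \emph{central}; it divides the graph
into three plane $3$-trees, the \emph{children}.

Apart from textbook facts, the first result relies only on Theorem~\ref{th:kv}
and the second only on Theorem~\ref{th:tutte}.

\begin{theorem}[Kratochv\'il and Vaner~\cite{kv}]\label{th:kv}
A plane graph with at least three vertices and treewidth at most three can be
turned into a plane $3$-tree by adding edges.
\end{theorem}

\begin{theorem}[Tutte~\cite{tutte}, Floater~\cite{floater}]\label{th:tutte}
Place the external vertices of a plane triangulation at the corners of a
triangle, oriented as in the embedding. For each internal vertex $v$, give its
neighbors $u$ positive weights $\lambda_{vu}$ with sum $1$. The equations
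$p(v)=\sum_u\lambda_{vu}\,p(u)$ determine each coordinate of the internal
vertices uniquely, and the solution is a \psl.
\end{theorem}

\section{From a Geometric to a Labeling Problem}

A \emph{labeling} partitions the vertices into sets $V^+$, $V^-$, and $V^0$ of
\emph{positive}, \emph{negative}, and \emph{zero} vertices. A \psl\
\emph{realizes} it if these sets lie above, below, and on the $x$-axis $\ell$,
respectively. We give two sufficient conditions for a labeling to be realizable;
Section~\ref{se:trees} needs neither. The first uses the weights in
Theorem~\ref{th:tutte} to enforce given $y$-coordinates, as done by Kleist et
al.~\cite{kleist}.

\begin{lemma}\label{le:connected}
A labeling of a plane triangulation is realizable if each of $V^+$ and $V^-$
induces a connected subgraph and contains an external vertex, and every zero
vertex has a positive and a negative neighbor.
\end{lemma}

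\begin{proof}
For $v\in V^+$, let $y(v)$ be the probability that a simple random walk from $v$
reaches an external vertex without leaving $V^+$. By hypothesis, $y(v)>0$. For
$v\in V^-$, let $y(v)$ be minus the corresponding probability for $V^-$. Set
$y=0$ on $V^0$.

If $v$ is internal and positive, then $y(v)$ is the average of $\max\{y(u),0\}$
over its neighbors $u$. So either all its neighbors have value $y(v)$, or one
has a larger value and one has a smaller value. The same holds for internal
negative vertices by symmetry, and for zero vertices by hypothesis. Hence, at
every internal vertex $v$, we can write $y(v)=\sum_u\lambda_{vu}\,y(u)$ with
positive weights of sum $1$. The values of the external vertices include $1$ and
$-1$, so they are the $y$-coordinates of a correctly oriented triangle. Apply
Theorem~\ref{th:tutte}. By uniqueness, each vertex $v$ gets $y$-coordinate
$y(v)$.
\end{proof}

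\begin{lemma}\label{le:cycles}
A labeling of a subcubic plane graph $G$ is realizable if $V^0$ is independent
and every cycle that encloses a vertex meets both $V^+$ and $V^-$.
\end{lemma}

\begin{proof}
We augment $G$ until Lemma~\ref{le:connected} applies. Write $G^+=G-V^-$ and
$G^-=G-V^+$. The hypothesis says that
\begin{center}
$(*)$\quad no cycle of $G^+$ or of $G^-$ encloses a vertex of $G$.
\end{center}

First, surround $G$ with a new triangle labeled $+,+,-$. Suppose that a zero
vertex $v$ has no negative neighbor. By $(*)$, it is incident to the outer face
of $G^+$. Attach to $v$ a new negative leaf, drawn close to $v$ in that face. As
$v$ was isolated in $G^-$ and not enclosed by any cycle of $G^-$, this preserves
$(*)$. Supply missing positive neighbors in the same way. Each zero vertex now
has neighbors of both signs. Those of each sign are consecutive around it, since
it has degree at most three or has only one neighbor of some sign.

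Second, suppose that $G^+$ is disconnected. Each of its components has a
positive vertex, and by $(*)$ all positive vertices lie in the outer face of
$G^-$. So some curve that avoids $G^-$, and meets $G$ in finitely many points,
joins positive vertices of different components. Each of these points is a
positive vertex or lies on an edge with a positive end; associate it with the
component of $G^+$ containing that vertex or end. Two consecutive points are
associated with different components. Thus some face of $G$, necessarily
internal, is incident to positive vertices of different components. Join them by
an edge in that face. This creates no cycle in $G^+$ and does not change $G^-$,
so $(*)$ persists. Repeat until $G^+$ is connected, then do the same for $G^-$.

Third, whenever two non-adjacent vertices of the same sign are consecutive
neighbors of a zero vertex, join them through their common face. Paths in $G^+$
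and $G^-$ can now bypass the zero vertices, so $V^+$ and $V^-$ induce connected
subgraphs. Add edges to obtain a triangulation, apply Lemma~\ref{le:connected},
and erase all that was added.
\end{proof}

\section{Planar Graphs of Treewidth at most Three}\label{se:trees}

The goal of this section is the first linear bound.

\begin{theorem}\label{th:trees}
A plane graph with $n$ vertices and treewidth at most three has a free collinear
set of size at least $\lceil\frac{n-1}{3}\rceil$.
\end{theorem}

For $n\le3$ a single vertex suffices. By Theorem~\ref{th:kv} we may therefore
consider a plane $3$-tree $G$ with $m=n-3\ge1$ internal vertices.

Call a labeling of a plane $3$-tree \emph{valid} if every internal non-zero
vertex has a parent of its own sign, and every internal zero vertex has parents
of both signs. We first show that the internal zero vertices of a valid labeling
can be placed freely, and then that there can be many of them.

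\begin{lemma}\label{le:stack}
The set $S$ of internal zero vertices of a valid labeling has an order with the
following property. Let $\Delta$ be any drawing of the outer triangle that
realizes its labels, and let $X$ be any set of $|S|$ points of $\ell$ in the
interior of $\Delta$. Then $\Delta$ extends to a drawing that realizes the
labeling and maps $S$ to $X$, from left to right in this order.
\end{lemma}

\begin{proof}
We use induction; for an empty $3$-tree there is nothing to do. If no external
vertex is negative, then validity forces all internal vertices to be positive,
and we insert each of them anywhere in the triangle of its parents. The case
with no positive external vertex is symmetric.

Otherwise, $\ell$ meets the interior of $\Delta$ in a segment $I$. Let $w$ be
the central vertex. If $w$ is zero, it cuts $I$ at a point of our choice. If $w$
is non-zero, say positive, then $I$ is cut by the one or two edges from $w$ to
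negative external vertices, and again we can choose the cutting points freely:
\begin{itemize}
\item For one negative vertex $r$ and a point $p$, put $w$ on the ray $rp$, just
beyond $p$.
\item For two negative vertices $r,r'$ and two points $p,p'$, named so that the
segments $rp$ and $r'p'$ are disjoint, put $w$ where the rays $rp$ and $r'p'$
cross. They cross inside $\Delta$ because they enter it from different corners,
and above $\ell$ because the segments are disjoint.
\end{itemize}
Each piece of $I$ either is the intersection of $\ell$ with the interior of a
child, or is an edge from $w$ to a zero vertex. The labels and the embedding
determine which piece is which. A child without a piece lacks one of the two
signs on its outer triangle, so it has no internal zero vertex. Cut $I$ so that
every child gets as many points of $X$ as it has internal zero vertices; if
$w\in S$, the cutting point is the one remaining point of $X$. Apply induction
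to the children. The resulting order of $S$ does not depend on $\Delta$ or $X$.
\end{proof}

Number the external vertices $1,2,3$; below, $\{i,j,k\}=\{1,2,3\}$. Consider the
largest number of internal zero vertices in a valid labeling, and call it
\begin{itemize}
\item $a_i$, if $i$ is required to have one sign and $j,k$ the other sign;
\item $b_i$, if $i$ is required to be zero and $j,k$ to have opposite signs.
\end{itemize}
By symmetry, it does not matter which sign is which. Giving a sign to an
external zero vertex preserves validity, hence $b_i\le a_j$ for $j\neq i$.

Let $w$ be the central vertex, and let $G_i$ be the child that does not contain
$i$. In $G_i$, vertex $w$ takes the number $i$. Parameters of $G_i$ carry the
superscript $i$; they are $0$ if $G_i$ is empty. External labels that are not
all zero always have a valid extension: copy a non-zero one to all internal
vertices. Thus, if both signs occur on the outer triangle of $G$, we may label
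$w$ as we please and then label each child optimally. This gives:
\begin{align}
a_i&\ge a_i^i+a_k^j+a_j^k &&\text{($w$ has the sign of $i$),}\label{r1}\\
a_i&\ge a_i^j+a_i^k       &&\text{($w$ has the sign of $j$ and $k$),}\label{r2}\\
a_i&\ge 1+b_j^j+b_k^k     &&\text{($w$ is zero),}\label{r3}\\
b_i&\ge a_k^i+b_i^j       &&\text{($w$ has the sign of $j$),}\label{r4}\\
b_i&\ge 1+b_i^i           &&\text{($w$ is zero).}\label{r5}
\end{align}

We want a lower bound on $A=a_1+a_2+a_3$. This sum need not grow with each added
vertex, so we also give credit for an external vertex that can be made zero.
Define
\[
c_{ij}=\max\{b_i+1,\;a_j\},\qquad
C=\max\{c_{12}+c_{23}+c_{31},\;c_{21}+c_{13}+c_{32}\}.
\]

\begin{lemma}\label{le:count}
If $m\ge1$, then $C\ge m+5$ and $A\ge m+2$. If $A=m+2$, then the six numbers
$a_i,b_i$ are equal; in this case we call $G$ \emph{tight}.
\end{lemma}

\begin{proof}
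The bound on $C$ implies the rest. Indeed, $a_j\le c_{ij}\le a_j+1$ gives
$A\le C\le A+3$. If $C=A+3$, attained by the first sum, say, then
$a_2=b_1\le a_3=b_2\le a_1=b_3\le a_2$.

We prove $C\geq m+5$ by induction. If $m=1$, all six numbers are $1$ and $C=6$.

Suppose that exactly one child, say $G_1$, is non-empty. By (\ref{r1}),
(\ref{r2}), (\ref{r4}), and (\ref{r5}), each of the six numbers is at least as
large for $G$ as for $G_1$, hence so is each $c_{ij}$. For $k=2,3$,
inequalities (\ref{r4}) and (\ref{r5}) also give $b_1\ge c_{1k}^1$, so
$c_{1k}\ge c_{1k}^1+1$. Therefore $C\ge C^1+1\ge m+5$.

Suppose next that at least two children are non-empty. Summing (\ref{r1}) over
$i$ gives $C\ge A\ge A^1+A^2+A^3$. This is at least $(m-1)+6$ if three children
are non-empty, or if two are and neither is tight.

In the remaining case we may assume that $G_1$ is tight, with all six numbers
equal to $s$, that $G_2$ is non-empty, and that $G_3$ is empty. Let $m_i$ count
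the internal vertices of $G_i$, so that $3s=m_1+2$. Then
\begin{align*}
c_{21}&\ge b_2+1\ge s+1+a_3^2 &&\text{by (\ref{r4}),}\\
c_{13}&\ge a_3\ge s+c_{21}^2  &&\text{by (\ref{r1}) and (\ref{r3}),}\\
c_{32}&\ge a_2\ge s+a_2^2     &&\text{by (\ref{r1}).}
\end{align*}
The sum $c_{21}^2+a_2^2+a_3^2$ is at least $A^2$, and it equals $A^2+1$ if $G_2$
is tight. So it is always at least $m_2+3$, and $C\ge 3s+1+m_2+3=m+5$.
\end{proof}

By Lemma~\ref{le:count}, some $a_i$ is at least
$\lceil\frac{m+2}{3}\rceil=\lceil\frac{n-1}{3}\rceil$. Take a labeling that
attains $a_i$. Any finite subset of $\ell$ lies inside a triangle that realizes
its external labels, so its zero vertices form a free collinear set by
Lemma~\ref{le:stack}. Theorem~\ref{th:trees} follows.

\begin{remark}
The number $\lceil\frac{m+2}{3}\rceil$ of collinear internal vertices is optimal
for every $m\geq 1$. Start from a triangle $v_1v_2v_3$ and insert each $v_{j+1}$
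into $v_{j-2}v_{j-1}v_j$. A line through $v_j$ and one of $v_{j-1},v_{j-2}$
misses all later vertices. So, if $q\geq 2$ internal vertices are collinear, all
gaps between their indices except the last are at least $3$. Hence $m\ge3q-4$,
that is, $q\le\lceil\frac{m+2}{3}\rceil$.
\end{remark}

\section{Cubic Planar Graphs}\label{se:cubic}

We turn to the second linear bound.

\begin{theorem}\label{th:cubic}
A triconnected cubic plane graph $G$ with $n$ vertices has a collinear set of
size at least $\lceil\frac n4\rceil$.
\end{theorem}

For $K_4$ one vertex suffices, so let $n>4$. We will color the vertices with $+$
and $-$ so that almost no cycle is monochromatic, and then relabel an
independent set with $0$. The first lemma is needed only to obtain $\frac n4$
rather than $\frac{n-2}{4}$. A \emph{theta} is a graph formed by three
internally disjoint paths between two vertices.

\begin{lemma}\label{le:theta}
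$G$ contains a theta $\Theta$ such that no cycle of $G$ with all its vertices in
$\Theta$ encloses a vertex.
\end{lemma}

\begin{proof}
Let $x$ be an external vertex. The graph $G-x$ is biconnected and has
$\frac{3n}{2}-3>n-1$ edges, so it contains a theta. Let $D\ni x$ be a maximal
vertex set such that $D$ induces a connected subgraph and $G-D$ contains a theta
$\Theta$.

Suppose that a cycle of $G-D$ encloses a vertex $z$. By triconnectivity, three
paths that share only $z$ lead from $z$ to the cycle. Since $D$ lies outside the
cycle, we obtain a subdivision of $K_4$ in $G-D$. Take any vertex $w\notin D$
with a neighbor in $D$. It has degree at most two in $G-D$, so deleting it
destroys at most one of the six paths of the subdivision. The other five form a
theta, contrary to the maximality of $D$.
\end{proof}

A coloring of $V(G)$ with $+$ and $-$ is \emph{admissible} if $\Theta$ is
monochromatic and every monochromatic cycle has all its vertices in $\Theta$.
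Such a coloring exists: color $\Theta$ with $+$, and then give each other vertex
in turn a color that appears on at most one of its already colored neighbors.

An edge is \emph{cut} if its ends have different colors, and a vertex is
\emph{heavy} if it is incident to at least two cut edges. No vertex of $\Theta$
is heavy. The \emph{clusters} are the components that remain when the cut edges
are deleted. For two adjacent clusters $A$ and $B$, the \emph{interface}
$G_{AB}$ is the bipartite graph formed by the edges between $A$ and $B$ and
their ends.

\begin{lemma}\label{le:color}
There is an admissible coloring in which (i) every heavy vertex has degree at
least two in some interface, and (ii) no interface is $2$-regular.
\end{lemma}

\begin{proof}
Choose an admissible coloring with the fewest cut edges and, subject to this,
with the fewest $2$-regular interfaces.

(i) Recoloring a heavy vertex $v$ reduces the number of cut edges, so it must
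create a monochromatic cycle through $v$. The rest of this cycle lies in one
cluster, which therefore contains two neighbors of $v$.

(ii) Suppose that $G_{AB}$ is $2$-regular. Then it contains a path
$(a,b,a',b')$ with $a,a'\in A$ and $b,b'\in B$. Each of these four vertices has
two neighbors in the opposite cluster and, since clusters are connected, its
third neighbor in its own cluster.

Exchange the colors of $b$ and $a'$. This detaches the leaf $b$ from $B$ and
attaches it to $a$, and it detaches the leaf $a'$ from $A$ and attaches it to
$b'$. The coloring stays admissible, and the number of cut edges stays the same.
No other interface changes, because $b$ and $a'$ have no neighbors outside
$A\cup B$. By our choice, the interface between the two modified clusters is
again $2$-regular.

Vertex $a$ has lost exactly one of its two interface edges, namely $ab$. So it
has gained one, which can only be $aa'$. Likewise, $bb'$ is an edge. It follows
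that $A=\{a,a'\}$, $B=\{b,b'\}$, and $G=K_4$, a contradiction.
\end{proof}

Fix a coloring as in Lemma~\ref{le:color}.

\begin{lemma}\label{le:independent}
$G$ has an independent set $S$ of at least $\frac n4$ vertices, none of them
heavy.
\end{lemma}

\begin{proof}
Using (i), offer each heavy vertex two of its edges that belong to the same
interface. Every edge is offered at most twice. By Hall's theorem, the heavy
vertices can select distinct edges among those offered to them. By (ii) and the
degree sum formula, an interface has more edges than it has vertices of degree
at least two. So one of its edges is not selected, and deleting all selected
edges leaves $G$ connected.

Let $t$ be a vertex of degree three in $\Theta$, and also delete two edges at
$t$. The graph stays connected, since $\Theta$ does. Let $T$ be a spanning tree
of what remains.

Exactly $\frac n2+1$ edges of $G$ are not in $T$. Mark one end of each: for a
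selected edge, the heavy vertex that selected it; for the two edges deleted at
$t$, the vertex $t$; for any other edge, either end. At most $\frac n2$ vertices
are marked, and they include all heavy vertices. The unmarked vertices induce a
subgraph of the bipartite graph $T$, so at least half of them form an
independent set.
\end{proof}

Label the vertices of $S$ with $0$, and label the others with their colors.
Consider a cycle without negative vertices. Each zero vertex on it has two
positive neighbors and is not heavy, so its color was $+$. Thus the cycle was
monochromatic. Its vertices are then in $\Theta$, and by Lemma~\ref{le:theta} it
encloses no vertex. The same holds for a cycle without positive vertices. By
Lemma~\ref{le:cycles} the labeling is realizable, which proves
Theorem~\ref{th:cubic}.

\begin{corollary}\label{co:subcubic}
A connected subcubic plane graph with $n$ vertices has a collinear set of size
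at least $\frac{n-2}{4}$. Any subcubic planar graph with $n$ vertices has one of
size at least $\frac n5$.
\end{corollary}

\begin{proof}
For a connected graph other than $K_4$, repeat the proof with $\Theta$ empty and
without the step involving $t$. At most $\frac n2+1$ edges are not in $T$, so at
least $\frac n2-1$ vertices are unmarked. For the second claim, draw the
components side by side. Any two vertices are collinear, so a component with $q$
vertices contributes at least
$\max\{\frac{q-2}{4},\min\{q,2\}\}\ge\frac q5$.
\end{proof}

\section{Planar Graphs of Large Treewidth}

Lemma~\ref{le:connected} also gives the third result of~\cite{source}. As in the
original proof, we use the theorem of Robertson, Seymour, and Thomas~\cite{rst}
that a planar graph of treewidth $k$ has a $g\times g$ grid minor with
$g\in\Omega(k)$.

\begin{theorem}
A planar graph $G$ of treewidth $k$ has a collinear set of size $\Omega(k^2)$.
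\end{theorem}

\begin{proof}
We may assume that $k$ is large and, by adding edges, that $G$ is a
triangulation. In the grid, form one comb from the first column and the rows
$1,5,9,\dots$ without their last vertices. Form another from the last column and
the rows $3,7,11,\dots$ without their first vertices. Then $\Omega(g^2)$ of the
remaining vertices are adjacent to both combs.

Hence $G$ has pairwise disjoint connected vertex sets $P,M,Z_1,\dots,Z_t$, with
$t\in\Omega(k^2)$, such that each $Z_i$ is adjacent to $P$ and to $M$. In each
$Z_i$ take a path from a neighbor of $P$ to a neighbor $s_i$ of $M$, and add all
its vertices except $s_i$ to $P$. Let $S=\{s_1,\dots,s_t\}$. As long as a vertex
outside $P\cup M\cup S$ has a neighbor in $P$ or $M$, add it to one such set.

No vertex is left over. Indeed, a component of leftover vertices would have
three neighbors in $S$ by triconnectivity, and together with $P$ and $M$ it
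would yield a $K_{3,3}$ minor. Finally, move $s_1$ to $P$, and choose an outer
face incident to an edge from $s_1$ to $M$. Apply Lemma~\ref{le:connected} with
$V^+=P$ and $V^-=M$.
\end{proof}

\section{Consequences for Related Drawing Problems}

Suppose that a planar graph has a free collinear set of size $s$. Then it has a
\psl\ with $s$ vertices on any given $s$ points of the plane. Moreover, any
straight-line drawing of it can be \emph{untangled}, that is, made planar by
moving vertices, with at least $\sqrt s$ vertices left in
place~\cite{bose,rv,survey}. By Theorem~\ref{th:trees}, both statements hold
with $s=\lceil\frac{n-1}{3}\rceil$ for treewidth at most three. Dujmovi\'c et
al.~\cite{free} proved that every collinear set is free, a result not used
above. With Corollary~\ref{co:subcubic}, it gives both statements with
$s=\lceil\frac n5\rceil$ for all subcubic planar graphs.

\section{Conclusions}

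Labelings reduce the two linear bounds of~\cite{source} to one induction and one
extremal coloring. For plane $3$-trees they also determine the exact worst-case
number of collinear internal vertices. For cubic graphs we do not know the best
constant. Lemma~\ref{le:independent} discards half of a forest, and we ask
whether the hypothesis of Lemma~\ref{le:cycles} can be met with
$\frac n3-O(1)$ zero vertices in every triconnected cubic plane graph. Our
arguments do not extend as they stand to maximum degree four or to treewidth
four.

\end{document}
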